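\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage[linktocpage]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ti}{\tilde}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\rank}{rank}

\title{On domination in Hitchin fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dai and Li conjectured that, in each Hitchin fiber, the Hitchin section has the largest pullback metric. We disprove this conjecture in every rank $n\geq 3$ and on every closed Riemann surface of genus at least two. The counterexamples are stable $SL(n,\R)$-Higgs bundles with smooth spectral curve, and for $n\geq 5$ their harmonic maps are branched minimal immersions. In the positive direction, we extend the comparison theorem of Dai and Li for cyclic $SL(n,\R)$-Higgs bundles from $n\leq 4$ to all even $n$, and we prove the conjecture for all $SL(3,\C)$-Higgs bundles with zero Hopf differential.
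\end{abstract}

\maketitle

\section{Introduction}
Let $\Sigma$ be a closed Riemann surface of genus at least two, with canonical bundle $K$. By Hitchin \cite{Hitchin87} and Simpson \cite{Simpson88}, a polystable $SL(n,\C)$-Higgs bundle $(E,\phi)$ on $\Sigma$ carries a harmonic metric. This metric defines an equivariant harmonic map $\widetilde\Sigma\to SL(n,\C)/SU(n)$, whose pullback metric we denote by $g$. The Higgs bundles with a given characteristic polynomial form a Hitchin fiber. Each fiber meets the Hitchin section \cite{Hitchin92} in one point $(\ti E,\ti\phi)$, and we put a tilde on all objects attached to that point. The Hopf differential is constant on a fiber, so comparing $g$ with $\ti g$ amounts to comparing the energy densities $|\phi|^2$ and $|\ti\phi|^2$.

Tensoring with a line bundle $L$ such that $L^n=\cO$ does not change the harmonic map. We therefore call $(E,\phi)$ \emph{distinct} from $(\ti E,\ti\phi)$ if it is not isomorphic to any such twist of $(\ti E,\ti\phi)$.

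Dai and Li \cite[Theorem 1.9]{DL} proved that $g<\ti g$ for cyclic $SL(n,\R)$-Higgs bundles of rank $n=2,3,4$ distinct from $(\ti E,\ti\phi)$. They proposed the following general statement.

\begin{conj}[{\cite[Conjecture 1.12]{DL}}]\label{conj}
If $(E,\phi)$ is a polystable $SL(n,\R)$-Higgs bundle in the Hitchin fiber of $(\ti E,\ti\phi)$ and is distinct from it, then $g<\ti g$.
\end{conj}

The conjecture is stated for $SL(n,\C)$-Higgs bundles in \cite[Section 10]{LiSurvey} and \cite{DLFuchsian}. For $n=2$ it follows from the work of Deroin and Tholozan \cite{DT}. In higher rank, Dai and Li \cite{DLFuchsian} proved it for the fibers which contain an $n$-Fuchsian representation. A different conjecture of Dai and Li concerns monotonicity of the energy density along $\C^*$-orbits. That one was proved for Coxeter cyclic $G$-Higgs bundles by Sagman and To\v si\'c \cite{ST}, and Hu \cite{Hu} recently proved it in rank two and disproved it in higher rank. Hu's examples lie in the nilpotent cone, where Conjecture \ref{conj} holds by \cite{DLFuchsian}.

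\subsection{Counterexamples in every rank $n\geq3$}
Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $\phi$. We call
\[
\delta=|\phi|^2-\sum_{i=1}^n|\lambda_i|^2
\]
the \emph{excess}. It is nonnegative, and it vanishes exactly where $\phi$ is normal. The subtracted sum depends only on the fiber, so Conjecture \ref{conj} says that $\delta<\ti\delta$. We show that this fails even if one allows a multiplicative constant.

\begin{thm}\label{counter}
Let $n\geq3$, let $0<\ep<1$, and let $p\in\Sigma$ be a point which is not a Weierstrass point. There is a stable $SL(n,\R)$-Higgs bundle $(E,\phi)$ on $\Sigma$ with smooth spectral curve such that
\[
\ti\delta(p)<\ep\,\delta(p).
\]
In particular $g>\ti g$ near $p$. Moreover, one can arrange that
\begin{enumerate}
\item $|\ti\phi|^2(p)<\ep\,|\phi|^2(p)$, if $n=3$;
\item $\tr\phi^2=0$, so that both harmonic maps are branched minimal immersions, if $n\geq5$.
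\end{enumerate}
\end{thm}

Together with \cite{DT}, this settles the conjecture in all ranks.

\begin{cor}
Conjecture \ref{conj} holds if and only if $n=2$. The same is true of its $SL(n,\C)$ version.
\end{cor}

\subsection{Comparison for cyclic Higgs bundles of even rank}
The cyclic case behaves differently. The comparison theorem of \cite{DL} holds in every even rank, and it follows from a stronger statement about singular values. Write $x_1\geq\dots\geq x_n$ for the squared singular values of $\phi$ at a point, and $y_1\geq\dots\geq y_n$ for those of $\ti\phi$.

\begin{thm}\label{even}
Let $n\geq4$ be even, and let $(E,\phi)$ be a stable cyclic $SL(n,\R)$-Higgs bundle as in Section \ref{cyclic}. Then
\begin{equation}\label{major}
x_1\cdots x_j\leq y_1\cdots y_j,\qquad j=1,\dots,n,
\end{equation}
at every point of $\Sigma$. If $(E,\phi)$ is distinct from $(\ti E,\ti\phi)$, then $g<\ti g$ everywhere.
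\end{thm}

\subsection{Comparison for minimal surfaces in rank three}
In rank three, the theorem of \cite{DL} concerns finitely many points of the fiber over a nonzero cubic differential. We prove it for the whole fiber, with neither a cyclic nor a real structure.

\begin{thm}\label{three}
Let $(E,\phi)$ be a polystable $SL(3,\C)$-Higgs bundle with $\tr\phi^2=0$, distinct from $(\ti E,\ti\phi)$. Then $x_1<y_1$ and $g<\ti g$ everywhere.
\end{thm}

By integration, the Morse function $\int_\Sigma|\phi|^2$ is strictly smaller than its value on the Hitchin section for the distinct Higgs bundles of Theorems \ref{even} and \ref{three}.

\begin{rem}
Restricted to branched minimal immersions, the conjecture is thus true for $n\leq3$ and false for $n\geq5$. We do not decide the case $n=4$. We also do not know whether $g<\ti g$ for all cyclic $SL(n,\R)$-Higgs bundles of odd rank $n\geq5$ distinct from $(\ti E,\ti\phi)$. Finally, Theorem \ref{counter} is a pointwise statement. It leaves open whether the Hitchin section maximizes the Morse function on every fiber \cite[Conjecture 10.5]{LiSurvey}.
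\end{rem}

\subsection{Methods}
The positive results come from the maximum principle, applied to products of the largest singular values. Rearranging an unknown function before applying the maximum principle is an idea from symmetrization theory; compare Baernstein \cite{Baernstein}.

The counterexamples come from the spectral curve $\mu(\mu^2-2z\mu+c^2)=0$ over $\C$, which is the disjoint union of a line and a conic. Its Hitchin section splits into summands of ranks one and two. However, the rank two summand inherits a real structure which is not that of the rank two Hitchin section. Its excess vanishes at $z=0$. We realize this model as a rescaled limit on $\Sigma$, using estimates of Simpson \cite{Simpson90}, Mochizuki \cite{Mochizuki} and Li--Mochizuki \cite{LM2}.

\subsection*{Structure of the article}
Section \ref{pre} fixes notation and states the known results that we need. Theorems \ref{even} and \ref{three} are proved in Sections \ref{seceven} and \ref{secthree}. Section \ref{local} contains two local estimates and the analysis of the model on $\C$. Theorem \ref{counter} is proved in Section \ref{seccounter}.

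\section{Preliminaries}\label{pre}
\subsection{Harmonic metrics}
In a local coordinate $z$ we write $\phi=\vp\,dz$ and $\triangle=\partial_z\partial_{\bar z}$. We identify densities such as $|\phi|^2$, $\delta$ and $x_i$ with their local coefficients. Norms of endomorphisms are Hilbert--Schmidt norms. A Hermitian metric $h$ is harmonic if, in holomorphic frames,
\begin{equation}\label{hitchin}
\partial_{\bar z}(h^{-1}\partial_zh)=[\vp,\vp^*].
\end{equation}
We allow Higgs fields with nonzero trace. Adding a holomorphic scalar to $\vp$ changes neither \eqref{hitchin} nor the excess. The excess is additive under orthogonal direct sums. For an $SL(n,\C)$-Higgs bundle,
\[
g=2n\big(\tr\vp^2\,dz^2+2|\vp|^2|dz|^2+\overline{\tr\vp^2}\,d\bar z^2\big).
\]
On $\Sigma$, a stable Higgs bundle of degree zero has a unique harmonic metric up to scale. For a polystable one, $|\vp|^2$ does not depend on the choice of harmonic metric.

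Let $\nabla$ be the Chern connection of a harmonic metric and let $s$ be a holomorphic section. Equation \eqref{hitchin} gives $\triangle|s|^2=|\nabla_zs|^2+|\vp^*s|^2-|\vp s|^2$. Where $s\neq0$, it follows that
\begin{equation}\label{bochner}
\triangle\log|s|^2=\frac{|(\nabla_zs)^\perp|^2+|\vp^*s|^2-|\vp s|^2}{|s|^2},
\end{equation}
where $\perp$ denotes the component orthogonal to $s$. Now let $\psi$ be a holomorphic map between two harmonic bundles with $\vp_2\psi=\psi\vp_1$. The formula for $\triangle|s|^2$ in the bundle of homomorphisms gives
\begin{equation}\label{morphism}
\triangle|\psi|^2\geq|\vp_2^*\psi-\psi\vp_1^*|^2.
\end{equation}

We use two standard results on the disks $D_r=\{|z|<r\}$.

\begin{prop}[{\cite{Simpson90}, \cite[Section 2]{Mochizuki}}]\label{simpson}
Let $r'<r$. For a harmonic bundle of rank $n$ on $D_r$ such that all eigenvalues of $\vp$ have modulus at most $\Lambda$, one has $|\vp|\leq C(\Lambda+1)$ on $D_{r'}$, where $C=C(n,r,r')$.
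\end{prop}

\begin{prop}[{\cite{Donaldson}, \cite[Section 2]{LM1}}]\label{dirichlet}
For a Higgs bundle defined near $\overline{D_r}$, every smooth Hermitian metric over $\partial D_r$ extends uniquely to a harmonic metric over $\overline{D_r}$.
\end{prop}

\subsection{Real structures and the Hitchin section}\label{section}
A \emph{pairing} on $(E,\phi)$ is a nondegenerate holomorphic symmetric bilinear form $Q$ for which $\phi$ is symmetric. An $SL(n,\R)$-Higgs bundle is an $SL(n,\C)$-Higgs bundle with a pairing. Let $h^Q$ be the pullback of the dual metric of $h$ by $Q:E\to E^*$. We call $h$ \emph{compatible} if $h^Q=h$. Equivalently, each fiber has a basis which is orthonormal for both $h$ and $Q$. If $h$ is harmonic, so is $h^Q$. Hence a stable Higgs bundle on $\Sigma$ with a pairing has a compatible harmonic metric.

Fix a square root of $K$. Let $P=\lambda^n+a_1\lambda^{n-1}+\dots+a_n$ with $a_j\in H^0(K^j)$, and put
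\[
E_P=K^{\frac{n-1}2}\oplus K^{\frac{n-3}2}\oplus\dots\oplus K^{\frac{1-n}2}.
\]
In a coordinate $z$, identify $E_P$ with $\cO[\lambda]/(P)$ by sending $dz^{\frac{n-1}2-k}$ to $\lambda^k$. Multiplication by $\lambda$ defines a Higgs field $\phi_P$ with characteristic polynomial $P$. It has the pairing
\begin{equation}\label{residue}
Q_P(f_1,f_2)=\frac1{2\pi i}\oint\frac{f_1(\lambda)f_2(\lambda)}{P(\lambda)}\,d\lambda,
\end{equation}
where the contour encloses all roots of $P$. The Higgs bundle $(E_P,\phi_P)$ is stable, and for $a_1=0$ it is the Hitchin section \cite{Hitchin92} in companion form. We use the same notation for polynomials with holomorphic coefficients on $\C$.

Suppose that an $SL(n,\C)$-Higgs bundle has a holomorphic line subbundle $L$ with $E=L\oplus\vp L\oplus\dots\oplus\vp^{n-1}L$ at every point. Then $\phi$ is a companion matrix in this decomposition, so $(E,\phi)$ is a twist of $(\ti E,\ti\phi)$. We say that such an $L$ \emph{generates} $E$.

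\subsection{Cyclic $SL(n,\R)$-Higgs bundles}\label{cyclic}
A cyclic Higgs bundle is a sum of line bundles $E=L_1\oplus\dots\oplus L_n$ whose Higgs field has components $\gamma_k:L_k\to L_{k+1}K$, $k\in\Z/n$, with $\gamma_1,\dots,\gamma_{n-1}$ not identically zero. Following \cite[Section 2.3]{DL}, we call it a cyclic $SL(n,\R)$-Higgs bundle if $\det E=\cO$, $L_{n+1-k}=L_k^{-1}$ and $\gamma_{n-k}=\gamma_k$. In the stable case the harmonic metric is diagonal, with entries satisfying $h_{n+1-k}=h_k^{-1}$. The squared singular values of $\vp$ are $X_k=|\gamma_k|^2h_k^{-1}h_{k+1}$. They satisfy $X_{-k}=X_k$ and, wherever $X_k>0$,
\begin{equation}\label{toda}
\triangle\log X_k=2X_k-X_{k-1}-X_{k+1}.
\end{equation}
The characteristic polynomial is $\lambda^n-q$, where $q=\gamma_1\cdots\gamma_n$. The Hitchin section in this fiber is cyclic, with $\gamma_1=\dots=\gamma_{n-1}=1$ and $\gamma_n=q$. We denote its functions $X_k$ by $Y_k$. Thus $\prod X_k=\prod Y_k=|q|^2$.

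\begin{prop}[{\cite[Proposition 5.4]{DL}}]\label{profile}
Let $m=\lfloor n/2\rfloor$. Then $0\leq Y_0<Y_1<\dots<Y_m$, and
\[
\frac{Y_{k+1}}{Y_k}\leq\frac{(k+1)(n-k-1)}{k(n-k)}<2,\qquad 1\leq k<m.
\]
\end{prop}

The cited statement treats $q\neq0$. For $q=0$ the inequalities hold because $Y_k$ is proportional to $k(n-k)$.

\section{Comparison for cyclic Higgs bundles of even rank}\label{seceven}
We begin with two elementary lemmas. The first is classical.

\begin{lem}\label{weyl}
Let $a_1\geq\dots\geq a_l\geq0$ and $b_1\geq\dots\geq b_l\geq0$ satisfy $a_1\cdots a_j\leq b_1\cdots b_j$ for all $j$. Then $\sum a_i\leq\sum b_i$, with equality only if $a=b$.
\end{lem}
\begin{proof}
Let $a_1,\dots,a_r$ be the nonzero terms of $a$. For $i\leq r$ we have $b_i-a_i\geq a_i\log(b_i/a_i)$, with equality only if $a_i=b_i$. Summation by parts gives $\sum_{i\leq r}a_i\log(b_i/a_i)\geq0$. For $i>r$ we have $b_i-a_i=b_i\geq 0$.
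\end{proof}

For a function $X$ on $\Z/n$ and a subset $I\subset\Z/n$, put
\[
b_I(X)=\sum_{k\in I,\ l\notin I,\ l=k\pm1}(X_k-X_l).
\]
Summing \eqref{toda} over $I$ gives
\begin{equation}\label{sum}
\triangle\log\prod_{k\in I}X_k=b_I(X).
\end{equation}
For a sequence $x_1\geq\dots\geq x_n$, set $x_0=x_1$, $x_{n+1}=x_n$ and
\[
\beta_j(x)=x_{j-1}+x_j-x_{j+1}-x_{j+2}\geq0,\qquad 1\leq j\leq n-1.
\]
An \emph{arc} is a set of cyclically consecutive indices.

\begin{lem}\label{cycle}
Let $x$ be the decreasing rearrangement of $X$. Let $I$ be a set of $j$ indices carrying the $j$ largest values of $X$, where $1\leq j\leq n-1$. Then $b_I(X)\geq\beta_j(x)$. If $I$ is not an arc, then $b_I(X)\geq2\beta_j(x)$.
\end{lem}
\begin{proof}
Every term of $b_I(X)$ is nonnegative. If $I$ is an arc, there are two terms. Their indices $k$ are different unless $j=1$, and their indices $l$ are different unless $j=n-1$. So their sum is at least $\beta_j(x)$. If $I$ is not an arc, there are at least two terms with $l=k+1$. They have different indices $k$ and different indices $l$, so their sum is at least $\beta_j(x)$. The same holds for the terms with $l=k-1$.
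\end{proof}

\begin{proof}[Proof of Theorem \ref{even}]
Let $n=2m$. By Proposition \ref{profile},
\[
y_1=Y_m,\qquad y_{2i}=y_{2i+1}=Y_{m-i}\quad(1\leq i<m),\qquad y_n=Y_0.
\]
Let $J_j$ consist of the first $j$ entries of the list $m,\,m-1,\,m+1,\,\dots,\,1,\,n-1,\,0$. It is an arc which carries the $j$ largest values of $Y$ at every point, and $b_{J_j}(Y)=\beta_j(y)$.

\medskip
Step 1: We prove \eqref{major}.

For $j=n$ it is an equality. For $1\leq j\leq n-1$ the quotient $R_j=x_1\cdots x_j/(y_1\cdots y_j)$ is a continuous function on $\Sigma$. Put $R_0=1$. Suppose that the largest value $M$ of these functions exceeds $1$. Choose a point $p$ where it is attained, and let $j$ be the smallest index with $R_j(p)=M$.

Let $I$ carry the $j$ largest values of $X(p)$. The function $\prod_IX_k/\prod_{J_j}Y_k$ is at most $R_j$ and equals $M$ at $p$. So it has a maximum there, and \eqref{sum} gives
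\begin{equation}\label{atmax}
b_I(X)\leq\beta_j(y)\qquad\text{at }p.
\end{equation}
In the rest of this step everything is evaluated at $p$. By the minimality of $j$,
\begin{equation}\label{inner}
x_j>y_j,\qquad\text{and}\qquad x_{j-1}x_j>y_{j-1}y_j\quad\text{if }j\geq2.
\end{equation}
Also $x_1\cdots x_i\leq My_1\cdots y_i$ for all $i\leq n$, with equality for $i=j$. Hence $x_{j+1}\leq y_{j+1}$, and $x_{j+1}x_{j+2}\leq y_{j+1}y_{j+2}$ if $j\leq n-2$. By Lemma \ref{weyl}, or directly if $j=n-1$,
\begin{equation}\label{outer}
x_{j+1}+x_{j+2}\leq y_{j+1}+y_{j+2}.
\end{equation}

Suppose that $j$ is odd. Then $y_{j-1}=y_j$, so $x_{j-1}+x_j\geq2x_j>y_{j-1}+y_j$. With \eqref{outer} and Lemma \ref{cycle}, this gives $b_I(X)\geq\beta_j(x)>\beta_j(y)$, contradicting \eqref{atmax}.

Suppose that $j$ is even. Then $x_j>y_j=y_{j+1}\geq x_{j+1}$. So $I$ is uniquely determined, and is therefore invariant under $k\mapsto-k$. As $n$ is even, a nonempty proper invariant arc is centered at $0$ or at $m$, and has an odd number of elements. Thus $I$ is not an arc. Write $A=y_{j-1}$, $B=y_j=y_{j+1}$ and $C=y_{j+2}$. Proposition \ref{profile} gives $C\leq B\leq A\leq2B$. By \eqref{inner}, $x_{j-1}+x_j>2\sqrt{AB}$. Lemma \ref{cycle} and \eqref{outer} now give
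\begin{align*}
b_I(X)-\beta_j(y)&>2\big(2\sqrt{AB}-B-C\big)-(A-C)\\
&\geq4\sqrt{AB}-A-3B=(\sqrt A-\sqrt B)(3\sqrt B-\sqrt A)\geq0.
\end{align*}
This again contradicts \eqref{atmax}, and \eqref{major} follows.

\medskip
Step 2: We prove the strict inequality.

By Step 1 and Lemma \ref{weyl}, $|\phi|^2\leq|\ti\phi|^2$, with equality exactly on the closed set where $x=y$. We show that this set is open. At a point $p$ of it, choose a permutation $\sigma$ of $\Z/n$ with $X_{\sigma(k)}(p)=Y_k(p)$. Near $p$, put
\[
u_j=\sum_{k\in J_j}\log\frac{X_{\sigma(k)}}{Y_k}\quad(1\leq j\leq n-1),\qquad u=\sum_ju_j.
\]
The functions $u_j$ are smooth, vanish at $p$, and are nonpositive by \eqref{major}. For $k\neq0$, $\log(X_{\sigma(k)}/Y_k)$ is a linear combination of them. Also $X_{\sigma(0)}=e^{-u_{n-1}}Y_0$. Thus, with $Y'=Y\circ\sigma^{-1}$, we have $|X-Y'|\leq C_1|u|$ near $p$. Lemma \ref{cycle} applied to $Y'$ gives
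\[
\triangle u_j=b_{\sigma(J_j)}(X)-\beta_j(y)\geq b_{\sigma(J_j)}(X)-b_{\sigma(J_j)}(Y')\geq-C_2|u|.
\]
So $\triangle u\geq C_3u$, and the strong maximum principle gives $u\equiv0$ near $p$. Hence $x=y$ near $p$.

If equality holds at one point, then $x=y$ on all of $\Sigma$. Since $y_n<y_{n-1}$, the index $k_0$ of the smallest $X_k$ is unique at each point, hence constant. The $\gamma_k$ with $k\neq k_0$ then have no zeros. So $L_{k_0+1}$ generates $E$, and $(E,\phi)$ is a twist of $(\ti E,\ti\phi)$.
\end{proof}

\begin{rem}
For odd $n$ there are invariant arcs of every length. The factor $2$ in Lemma \ref{cycle} is then unavailable, which is why the argument is limited to even rank.
\end{rem}

\section{Comparison for minimal surfaces in rank three}\label{secthree}
Let $(E,\phi)$ be polystable with characteristic polynomial $\lambda^3-q$. The squared singular values of $\ti\phi$ are $y,y,Y_0$, where $y=Y_1$ and $Y_0=|q|^2/y^2<y$. By \eqref{toda},
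\begin{equation}\label{wang}
\triangle\log y=y-|q|^2y^{-2}.
\end{equation}
We first show that $x_1$ is a subsolution of this equation in the barrier sense.

\begin{lem}\label{barrier}
Suppose that $x_1(p)>0$, and let $v\in E_p$ be a unit vector with $\vp^*\vp v=x_1v$. Extend $v$ to a local holomorphic section with $\nabla v(p)=0$, and put $\xi=\log(|\vp v|^2/|v|^2)$. Then $\xi\leq\log x_1$, with equality at $p$, and
\[
\triangle\xi\geq x_1-|q|^2x_1^{-2}\qquad\text{at }p.
\]
If equality holds in this estimate, then $(\nabla_z\vp)v=(\partial_z\xi)\,\vp v$ at $p$. If in addition $x_2(p)<x_1(p)$, then $v$ is an eigenvector of $\vp(p)$.
\end{lem}
\begin{proof}
The first assertion is clear. Apply \eqref{bochner} to $\vp v$ and to $v$. At $p$ we obtain
\begin{equation}\label{xi}
\triangle\xi\geq2x_1-|\vp^*v|^2-x_1^{-1}|\vp^2v|^2.
\end{equation}
Equality holds only if $(\nabla_z\vp)v$ is a multiple of $\vp v$, and the factor is then $\partial_z\xi$.

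Let $H=\vp\vp^*$, and let $\adj$ denote the adjugate. Since $\tr\vp=\tr\vp^2=0$, the Cayley--Hamilton formula for the adjugate gives $\vp^2=\adj\vp$. Therefore
\begin{equation}\label{adj}
(\vp^2)^*\vp^2=\adj H.
\end{equation}
So the right side of \eqref{xi} is $2x_1-\langle Gv,v\rangle$, where $G=H+x_1^{-1}\adj H$. In an eigenbasis of $H$, the eigenvalues of $G$ are
\[
x_1+x_2x_3/x_1,\qquad x_2+x_3,\qquad x_2+x_3.
\]
The first exceeds the others by $(x_1-x_2)(x_1-x_3)/x_1\geq0$. As $x_1x_2x_3=|q|^2$, the estimate follows. If equality holds and $x_2<x_1$, then $v$ lies in the top eigenline of $H$. That line is spanned by $\vp v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
Put $u=\log(x_1/y)$. By \eqref{wang} and Lemma \ref{barrier},
\[
\triangle u\geq y(e^u-1)+Y_0(1-e^{-2u})
\]
in the barrier sense wherever $x_1>0$. So $u$ has no positive maximum, and $u\leq0$. Near a zero of $u$ we have $\triangle u\geq Cu$. By the strong maximum principle for barrier subsolutions \cite{Calabi}, either $x_1<y$ everywhere or $x_1\equiv y$. In the first case $x_1x_2<y^2$ and $x_1x_2x_3=y^2Y_0$. Lemma \ref{weyl} then gives $g<\ti g$.

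Suppose that $x_1\equiv y$. We show that $(E,\phi)$ is a twist of $(\ti E,\ti\phi)$. Every function $\xi$ of Lemma \ref{barrier} touches $\log y$ from below at its base point. So equality holds in the lemma, and $\partial_z\xi=\partial_z\log y$ there. The vector $v$ cannot be an eigenvector of $\vp$, since that would give $y^3=|q|^2$. Hence $x_2\equiv y$ and $x_3\equiv Y_0<y$.

The top eigenspaces $V$ of $\vp^*\vp$ and $W=\vp V$ of $H$ are therefore smooth subbundles of rank two, and $\nabla_z\vp=(\partial_z\log y)\vp$ on $V$. Let $v$ now be a smooth section of $V$. Differentiating $\vp^*\vp v=yv$ and using $\nabla_z\vp^*=0$, we find $\nabla_zv\in V$. Hence $\nabla_z(\vp v)\in W$. So $\nabla_z$ preserves $W$, and $L=W^\perp$ is a holomorphic line subbundle.

Let $e\in L$ be a unit vector. By \eqref{adj}, $|\vp^2e|=y$. Since the operator norm of $\vp$ is $\sqrt y$, both $e$ and $\vp e$ lie in $V$. Thus $\vp e$ and $\vp^2e$ lie in $W=e^\perp$, and $\langle\vp^2e,\vp e\rangle=y\langle\vp e,e\rangle=0$. So $e,\vp e,\vp^2e$ is an orthogonal basis, and $L$ generates $E$.
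\end{proof}

\section{Local estimates and a model on the plane}\label{local}
\subsection{Decoupling and compactness}
The first lemma is a form of Mochizuki's asymptotic orthogonality \cite[Section 2]{Mochizuki}; see \cite{MS} for related arguments with pairings. The second is a version for varying Higgs fields of an estimate of Li and Mochizuki \cite{LM2}. We give proofs of the forms that we need.

\begin{lem}\label{decouple}
Given $n$, $A$ and $r'<r$, there is a constant $C$ with the following property. Let $(E,\vp,h)$ be a harmonic bundle of rank $n$ on $D_r$, let $E=\bigoplus E_a$ be a holomorphic $\vp$-invariant splitting, and let $\Lambda\geq C$. Suppose that at each point all eigenvalues have modulus at most $A\Lambda$, and that eigenvalues of different summands are at distance at least $\Lambda$. Then there are harmonic metrics $k_a$ on $E_a$ over $D_{r'}$ with
\[
e^{-\theta}h\leq\bigoplus k_a\leq e^{\theta}h,\qquad\theta=Ce^{-\Lambda/C}.
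\]
If $h$ is compatible with a pairing $Q$, then $k_a$ can be chosen compatible with $Q|_{E_a}$.
\end{lem}
\begin{proof}
The constant $C$ may increase from line to line. Fix $r'<r_1<r$. By Proposition \ref{simpson}, $|\vp/\Lambda|\leq C$ on $D_{r_1}$. At each point, the projection $\Pi$ onto $E_a$ along the other summands is a polynomial in $\vp/\Lambda$ of degree less than $n$. Its coefficients are bounded, because the spectra are bounded and separated. Hence
\[
|\Pi|\leq C,\qquad|[\Pi^*,\Pi]|\leq C\Lambda^{-1}|[\vp^*,\Pi]|.
\]
In the decomposition $E_a\oplus E_a^\perp$ we have $\Pi=\left(\begin{smallmatrix}1&B\\0&0\end{smallmatrix}\right)$, and $|[\Pi^*,\Pi]|\geq|B|$. By \eqref{morphism}, the function $u=|B|^2=|\Pi|^2-\rank E_a$ satisfies $\triangle u\geq\Lambda^2u/C$ and $u\leq C$ on $D_{r_1}$. Comparison with the radial solution of the corresponding equation gives $u\leq Ce^{-\Lambda/C}$ on $\overline{D_{r'}}$. So the metric $k'=\bigoplus h|_{E_a}$ is within distance $Ce^{-\Lambda/C}$ of $h$ there.

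By Proposition \ref{dirichlet}, let $k=\bigoplus k_a$ be the harmonic metric on $D_{r'}$ with boundary value $k'$. Apply \eqref{morphism} to the identity map in both directions between $(E,h)$ and $(E,k)$. It shows that $\tr(h^{-1}k)+\tr(k^{-1}h)-2n$ is subharmonic. This function is exponentially small on the boundary, hence also inside. This gives the estimate.

If $Q$ is given, the $E_a$ are $Q$-orthogonal because their spectra are disjoint. The map $k\mapsto k^Q$ is an isometric involution of the symmetric space of metrics on each fiber. It fixes $h$ and preserves the set of split metrics. Replace $k'$ by the midpoint of the geodesic from $k'$ to $(k')^Q$. This metric is split, compatible, and still exponentially close to $h$. Its harmonic extension is compatible by uniqueness.
\end{proof}

\begin{lem}\label{compact}
Let $E$ be a holomorphic bundle on a connected Riemann surface $U$. On open sets exhausting $U$, let $(\phi_i,Q_i)$ be Higgs fields with pairings, and let $h_i$ be compatible harmonic metrics. Suppose that $(\phi_i,Q_i)$ converges locally uniformly to a Higgs field with pairing $(\phi,Q)$, and that $\phi$ has distinct eigenvalues at some point. Then a subsequence of $h_i$ converges locally smoothly to a compatible harmonic metric for $(\phi,Q)$.
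\end{lem}
\begin{proof}
Every point is the center of a coordinate disk $D$ on whose boundary $\phi$ has distinct eigenvalues. By Proposition \ref{simpson}, $|\vp_i|_{h_i}$ is bounded on $\overline D$. So the eigenprojections of $\vp_i$ have bounded $h_i$-norm on $\partial D$ for large $i$. If $v$ is an eigenvector with $Q_i(v,v)=1$, its eigenprojection is $Q_i(\cdot,v)v$. By compatibility, this has norm $|v|_{h_i}^2$. These normalized eigenvectors form bases which stay in a compact set of frames. Hence $h_i$ is bounded above on $\partial D$.

By \eqref{bochner}, $\triangle\log|s|^2_{h_i}\geq-C$ for each member $s$ of a fixed holomorphic frame. So $h_i$ is bounded above on $D$. By compatibility the dual metrics are bounded above too, so $h_i$ is bounded below. With these two-sided bounds, the standard interior estimates for \eqref{hitchin} bound all derivatives of $h_i$; see \cite[Section 2]{LM1}. A diagonal argument finishes the proof.
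\end{proof}

\subsection{The model}
\begin{prop}\label{model}
Let $c>0$ and $F=\mu(\mu^2-2z\mu+c^2)$. For every compatible harmonic metric on $(E_F,\phi_F,Q_F)$ over $\C$, the excess vanishes at $z=0$.
\end{prop}

This can also be deduced from the uniqueness theorem of \cite{LM2}. We give a direct proof.

\begin{proof}
Let $\mu_\pm$ be the roots of $\mu^2-2z\mu+c^2$. Their product is $c^2$, so they never vanish. Thus
\[
\Pi=c^{-2}(\vp^2-2z\vp+c^2)
\]
is a holomorphic projection onto $\ker\vp$, defined on all of $\C$.

\medskip
Step 1: The projection $\Pi$ is orthogonal.

For $|z_0|$ large, use the coordinate $\zeta\in D_{1/2}$ given by $z=z_0(1+\zeta)$. The Higgs field is $z_0\vp\,d\zeta$. As $z_0\to\infty$, its eigenvalues are
\[
0,\qquad z_0\mu_-=\frac{c^2(1+o(1))}{2(1+\zeta)},\qquad z_0\mu_+=2z_0^2(1+\zeta)(1+o(1)).
\]
Let $E'$ be the sum of the first two eigenlines, and let $E''$ be the third. Apply Lemma \ref{decouple} to $E'\oplus E''$ with $\Lambda=|z_0|^2/2$. By Proposition \ref{simpson}, $z_0\vp|_{E'}$ is bounded at $\zeta=0$ in the resulting harmonic metric on $E'$, uniformly in $z_0$. Now $\Pi=1-\vp/\mu_-$ on $E'$ and $\Pi=0$ on $E''$. It follows that $|\Pi|$ is bounded on $\C$.

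By \eqref{morphism}, $|\Pi|^2$ is subharmonic. So it is constant, and $[\vp^*,\Pi]=0$. Since $\Pi^*$ is a polynomial in $\vp^*$, the projection $\Pi$ is normal, hence orthogonal. The metric therefore restricts to a compatible harmonic metric on
\[
V=\ker\Pi\cong\cO[\mu]/(\mu^2-2z\mu+c^2),
\]
and it suffices to show that the excess of $V$ vanishes at $0$.

\medskip
Step 2: We compute the metric on $V$ at the origin.

The pairing on $V$ is the sum of the residues of $f_1f_2/F$ at $\mu_+$ and $\mu_-$. This gives
\[
Q(1,1)=-c^{-2},\qquad Q(1,\mu)=0,\qquad Q(\mu,\mu)=1.
\]
So the sections $e_\pm=\mu\pm c$ are isotropic, and $Q(e_+,e_-)=2$. Direct multiplication gives
\[
(\vp-z)e_+=(z+c)e_-,\qquad(\vp-z)e_-=(z-c)e_+.
\]
For a compatible metric in rank two, the isotropic lines are orthogonal and $|e_+||e_-|=|Q(e_+,e_-)|$. Write $|e_\pm|^2=2e^{\pm v}$. Then
\[
|\vp|^2=2|z|^2+|z-c|^2e^{2v}+|z+c|^2e^{-2v},\qquad\triangle v=|z-c|^2e^{2v}-|z+c|^2e^{-2v}.
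\]
Proposition \ref{simpson}, applied on unit disks, gives $|\vp|\leq C(1+|z|)$. So $v$ is bounded. The bounded function $u(z)=v(z)+v(-z)$ satisfies
\[
\triangle u=\big(|z-c|^2e^{-2v(-z)}+|z+c|^2e^{-2v(z)}\big)(e^{2u}-1).
\]
Hence $u^2$ is subharmonic, and thus constant. The equation then forces $u=0$, so $v(0)=0$. Therefore $|\vp|^2(0)=2c^2$. The eigenvalues of $\vp(0)$ on $V$ are $\pm ic$, so the excess is zero.
\end{proof}

\section{Counterexamples on closed surfaces}\label{seccounter}
\subsection{A family of Hitchin fibers}
Let $n\geq3$, and let $p$ be as in Theorem \ref{counter}. Choose holomorphic $1$-forms $\eta$ and $\omega$ such that $\eta(p)\neq0$ and $\omega$ has a simple zero at $p$. Take the coordinate $w$ centered at $p$ with $\eta=dw$, and scale $\omega$ so that $\omega=(w+O(w^2))dw$. Fix $0<c\leq1/4$. For $t>0$ put
\[
N_t(\mu)=\mu^2-2t^2\omega\,\mu+c^2t^2\eta^2,\qquad F_t(\mu)=\mu N_t(\mu).
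\]
All local quantities below are written in the coordinate $z=tw$. In this coordinate $t\eta=dz$ and $t^2\omega\to z\,dz$ locally uniformly on $\C$ as $t\to\infty$. So $F_t$ converges to the polynomial $F$ of Proposition \ref{model}.

We complete $F_t$ to a characteristic polynomial of degree $n$,
\[
P_t(\lambda)=F_t(\lambda-\alpha)R_t(\lambda).
\]
If $n=3$, take $\alpha=-\frac23t^2\omega$ and $R_t=1$. If $n\geq4$, take $\alpha=t^2\eta=t\,dz$ and $d=n-3$. Write $F_t(\lambda-\alpha)=\lambda^3+a_1\lambda^2+a_2\lambda+a_3$, and set
\[
R_t=\lambda^d-a_1\lambda^{d-1}+(a_1^2-a_2)\lambda^{d-2}+\kappa\alpha^d.
\]
Here the third term is omitted if $d=1$, and the last term is omitted if $d\leq2$. The coefficient of $\lambda^{n-1}$ in $P_t$ vanishes in all cases. For $n\geq5$, so does the coefficient of $\lambda^{n-2}$.

For $n\geq4$ we have $a_1/t\to-3$ and $a_2/t^2\to3$. Hence, with the same omissions,
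\begin{equation}\label{far}
t^{-d}R_t(t\lambda)\longrightarrow R_\infty(\lambda)=\lambda^d+3\lambda^{d-1}+6\lambda^{d-2}+\kappa
\end{equation}
locally uniformly in $z$. For $d=1,2$, the roots of $R_\infty$ are simple and different from $1$. For $d\geq3$ we fix a constant $\kappa$ for which this is true. In particular, $P_t$ has distinct roots at $p$ for large $t$.

\begin{prop}\label{small}
The excess of $(E_{P_t},\phi_{P_t})$ at $p$ tends to $0$ as $t\to\infty$.
\end{prop}
\begin{proof}
It suffices to show that every sequence $t_i\to\infty$ has a subsequence along which this holds. For $n=3$, subtract the scalar $\alpha$ from the Higgs field and use the frame $1,\mu,\mu^2$, where $\mu=\lambda-\alpha$. The Higgs fields and pairings converge to those of $E_F$. So Lemma \ref{compact} and Proposition \ref{model} apply.

Let $n\geq4$. On a fixed disk $D_r$, the roots of $F_t(\lambda-t)$ are $t+O(1)$. By \eqref{far}, the other roots of $P_t$ are $t(\rho+o(1))$, where $\rho$ runs over the roots of $R_\infty$. So for large $t$ the bundle $E_{P_t}$ splits over $D_r$ into $d$ eigenlines and the summand $E'_t=\cO[\mu]/(F_t)$. The pairing on $E_t'$ is
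\[
\frac1{2\pi i}\oint\frac{f_1(\mu)f_2(\mu)}{F_t(\mu)R_t(\mu+t)}\,d\mu,
\]
taken over a circle which is independent of $t$ and encloses the roots of $F_t$. On this circle $t^{-d}R_t(\mu+t)\to R_\infty(1)\neq0$. Multiply the frame $1,\mu,\mu^2$ by a square root of $t^dR_\infty(1)$. In the new frame, $\vp-t$ and the pairing on $E'_t$ converge to those of $E_F$.

Lemma \ref{decouple} applies to this splitting, with $\Lambda$ a fixed multiple of $t$. After passing to a subsequence, it gives split compatible harmonic metrics $k_i$ on the disks $D_i$, with $\theta\leq t_i^{-3}$. Since $|\vp|^2(p)=O(t_i^2)$ by Proposition \ref{simpson}, replacing the global harmonic metric by $k_i$ changes the excess at $p$ by $O(t_i^{-1})$. The eigenlines contribute no excess for $k_i$. By Lemma \ref{compact} and Proposition \ref{model}, the excess of $(E'_{t_i},k_i)$ at $p$ tends to zero along a further subsequence.
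\end{proof}

We compare the Hitchin section with a direct sum. Factor $P_t=NM$, where $N=N_t(\lambda-\alpha)$ and $M=(\lambda-\alpha)R_t(\lambda)$. Then
\begin{equation}\label{competitor}
(E,\phi_0,Q)=(E_N,\phi_N,Q_N)\oplus(E_M,\phi_M,Q_M)
\end{equation}
is a polystable $SL(n,\R)$-Higgs bundle with characteristic polynomial $P_t$.

\begin{prop}\label{large}
For large $t$, the excess of $(E,\phi_0)$ at $p$ is at least $1/8$.
\end{prop}
\begin{proof}
It is enough to bound the excess of $E_N$. After subtracting a scalar, this is the rank two Hitchin section for the quadratic differential $q=t^4\omega^2-c^2t^2\eta^2$. Its squared singular values satisfy $Y_0Y_1=|q|^2$ and $Y_0<Y_1$. Hence
\[
Y_1\geq|q|,\qquad\triangle\log Y_1=2Y_1-2Y_0\leq2Y_1.
\]
As $q\to z^2-c^2$, we have $Y_1\geq1/2$ on $|z|=1$ for large $t$. The function $Z=4(4-|z|^2)^{-2}$ solves $\triangle\log Z=2Z$ and equals $4/9$ on $|z|=1$. So $\log(Y_1/Z)$ is positive on the unit circle and has no negative minimum inside it. Therefore $Y_1(p)\geq1/4$. Since $|q(p)|=c^2$, the excess at $p$ is $Y_0+Y_1-2c^2\geq1/8$.
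\end{proof}

\subsection{Proof of Theorem \ref{counter}}
By Propositions \ref{small} and \ref{large}, the Higgs bundle \eqref{competitor} satisfies $\ti\delta(p)<\ep\,\delta(p)$ for large $t$. For $n\geq5$ it has $\tr\phi_0^2=0$. For $n=3$ the eigenvalues at $p$ are $0$ and $\pm ic$. So $|\ti\vp|^2(p)\to2c^2$, while $|\vp_0|^2(p)\geq1/8$. This gives (1) if we choose $16c^2<\ep$. Fix such $c$ and $t$, and write $P=P_t$. It remains to make the spectral curve smooth and the Higgs bundle stable.

By Riemann--Roch, $K^{n/2}$ has no base points, except when $n=3$, the genus is two and $K^{1/2}$ is odd. For $n=3$ the Hitchin section does not depend on $K^{1/2}$, so we may take $K^{1/2}$ to be even. Choose $\tau\in H^0(K^{n/2})$ which does not vanish at any zero of the discriminant of $P$.

Let $e_N$ and $e_M$ be the elements $1$ of $\cO[\lambda]/(N)$ and $\cO[\lambda]/(M)$. Globally they are sections of $E_N\otimes K^{-1/2}$ and $E_M\otimes K^{-(n-3)/2}$. So for $s\in\C$,
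\[
\phi_s=\phi_0+s\tau\big(Q(\cdot,e_M)e_N+Q(\cdot,e_N)e_M\big)
\]
is a trace-free $Q$-symmetric Higgs field on $E$. By \eqref{residue}, $Q_N(e_N,(\lambda-\vp_N)^{-1}e_N)=1/N(\lambda)$, and likewise for $M$. Hence
\[
\det(\lambda-\phi_s)=NM\Big(1-\frac{s^2\tau^2}{NM}\Big)=P-s^2\tau^2.
\]
Only the constant coefficient has changed, so $\tr\phi_s^2=\tr\phi_0^2$.

The spectral curve of $\phi_s$ is smooth over the zeros of $\tau$, because $P$ has simple roots there. Elsewhere it is a level set of the algebraic function $P/\tau^2$, which has finitely many critical values. So it is smooth for all small $s\neq0$. It is connected, since the direct image of its structure sheaf is $\cO\oplus K^{-1}\oplus\dots\oplus K^{1-n}$. It is therefore irreducible. Thus $\phi_s$ preserves no proper nonzero subbundle, and $(E,\phi_s)$ is stable.

Finally, apply Lemma \ref{compact} with $U=\Sigma$, both to $(E,\phi_s,Q)$ and to the Hitchin section for $P-s^2\tau^2$. As $s\to0$, their energy densities and excesses converge to those at $s=0$. So the strict inequalities at $p$ persist for small $s\neq0$. \qed

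\end{document}
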